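\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spn}{\mathfrak{sp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\sect}[1]{\bigskip\noindent\textbf{#1}\par\medskip}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}\ }
\newcommand{\thm}[2]{\smallskip\noindent\textbf{#1:}\ {\itshape #2}\smallskip}
\newcommand{\pf}{\noindent\emph{Proof.}\ }

\begin{document}
\title{Isoparametric Hypersurfaces and the Diameters of Orbit Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\sect{1. Introduction.}

\noindent
The two focal manifolds of an isoparametric family with $g$ principal curvatures in the unit sphere lie at distance $\pi/g$, and by M\"unzner \cite{Mu} we have $g\in\{1,2,3,4,6\}$. So the space of leaves has diameter at least $\pi/6$, and the next value is $\pi/4$, which belongs to the Clifford examples of Ferus, Karcher and M\"unzner \cite{FKM}. The homogeneous families are the orbit decompositions of cohomogeneity one \cite{HL}. We show that M\"unzner's two numbers govern every cohomogeneity: \emph{if a compact connected group $G$ acts isometrically and non-transitively on a unit sphere $S$, then $\diam S/G\ge\pi/4$, unless the orbits form one of the two isoparametric families with $g=6$} (4.10).

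Lower bounds for $\diam S/G$ depending on $\dim S$ are due to Greenwald \cite{Gw}. Diameters in small cohomogeneity were computed in \cite{MS} and \cite{DGMS}. Gorodski, Lange, Lytchak and Mendes \cite{GLLM} proved that for $\dim S\ge2$ there is a positive lower bound independent of the dimension, for all non-transitive groups, without determining it. Our result gives the best constant for connected groups, the cases of equality and the next value. It comes from a classification: we find all connected groups whose only quartic invariants are the multiples of $|x|^4$. Besides the transitive groups there are eighteen (4.1).

The examples in \cite{DGMS} led to the expectation that the diameter grows with the cohomogeneity $K=\dim S/G$ and approaches $\pi/2$ for irreducible actions. For finite groups this follows from a theorem of Green \cite{Gr}. We prove it for all compact groups, connected or not: \emph{$\cos\diam S/G\le C/\sqrt{\log K}$} (5.1). Here Green's theorem is used. For connected groups it is not needed, and we obtain the correct rate $K^{-1/4}$ up to a logarithm.

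The corresponding questions for inhomogeneous singular Riemannian foliations are not settled here. A Clifford example shows that the gap between $\pi/6$ and $\pi/4$ does not persist for them.

Sections 2 and 3 collect the geometric and algebraic tools. Section 4 contains the classification, Section 5 treats large cohomogeneity, and Section 6 the Clifford example.

\sect{2. Orbit spaces of spheres.}

\para{2.1 Definitions.} Let $V$ be a Euclidean space of dimension at least 2, $S$ its unit sphere and $G\subset O(V)$ a closed subgroup. The metric of $S/G$ is the spherical distance between orbits. An invariant polynomial is called \emph{proper} if it is not constant on $S$. A \emph{quartic} is a homogeneous invariant of degree 4. If $V$ is reducible, then $\diam S/G\ge\pi/2$ and there is a proper quartic.

\para{2.2 Invariants and distances.} \emph{If there is a proper invariant $f$ of degree $d$, then $\diam S/G\ge\pi/d$.} Indeed, after an affine change of its values we have $f(S)=[-1,1]$. On each great circle $f$ is a trigonometric polynomial of degree at most $d$, so $f'^2+d^2f^2\le d^2$ by the Bernstein--Szeg\H{o} inequality \cite{BE}. Hence $\arccos f$ is $d$-Lipschitz, and the invariant sets $f=1$ and $f=-1$ have distance at least $\pi/d$. For the Cartan--M\"unzner polynomials this is an equality.

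\para{2.3 Isotropy representations.} For the isotropy representation of a symmetric space, $S/G$ is the spherical Weyl chamber and the invariants are those of the Weyl group \cite{He}. An irreducible Weyl group of rank at least 2 has no proper quartic precisely in the following six cases. The groups are given up to coverings, followed by $\dim V$.

\begin{center}\small
\begin{tabular}{|c|p{72mm}|c|c|}\hline
Type & Representations & Degree & Angle\\ \hline
$A_2$ & $SO(3)$, 5; $SU(3)$, 8; $Sp(3)$, 14; $F_4$, 26 & 3 & $\pi/3$\\
$G_2$ & $SO(4)$, 8; $G_2$, 14 & 6 & $\pi/6$\\
$F_4$ & $F_4$, 52; $Sp(1)Sp(3)$, 28; $Sp(1)SU(6)$, 40; $Sp(1)Spin(12)$, 64; $Sp(1)E_7$, 112 & 6 & $\pi/4$\\
$E_6$ & $Sp(4)$, 42; $E_6$, 78 & 5 & $\pi/3$\\
$E_7$ & $SU(8)$, 70; $E_7$, 133 & 6 & $\arccos(1/\sqrt3)$\\
$E_8$ & $Spin(16)$, 128; $E_8$, 248 & 8 & $\pi/4$\\ \hline
\end{tabular}
\end{center}

The third column is the least degree of a proper invariant. The last is the angle between the first and the last fundamental weight in the numbering of \cite{Bo}. It is a lower bound for $\diam S/G$, and in rank two it equals the diameter. The two representations of type $G_2$ give the homogeneous isoparametric families with $g=6$.

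\sect{3. Weights and Casimir operators.}

\para{3.1 Notation.} Let $\h$ be a compact simple Lie algebra with highest root $\theta$, half sum of positive roots $\rho$ and dual Coxeter number $h$. The invariant scalar product is normalized by $(\theta,\theta)=2$, and $X_1,X_2,\dots$ is an orthonormal basis. On the irreducible module of highest weight $\mu$ the operator $-\sum X_a^2$ is the scalar
$$c(\mu)=(\mu,\mu)+t(\mu),\qquad t(\mu):=2(\mu,\rho).$$
Both $c$ and $t$ increase strictly with the dominance order on dominant weights. We have $t(\theta)=2h-2$, $c(\theta)=2h$ and $c(2\theta)=4h+4$.

\para{3.2 Table of the values of $t$.} The function $t$ is linear. Its values on the fundamental weights are as follows, see \cite{Bo}.

\begin{center}\small
\begin{tabular}{|l|c|l|}\hline
$\h$ & $h$ & $t(\omega_j)$\\ \hline
$\su(n)$, $n\ge2$ & $n$ & $j(n-j)$\\
$\spn(n)$, $n\ge2$ & $n+1$ & $j(2n+1-j)/2$\\
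$\so(n)$, $n\ge7$ & $n-2$ & $j(n-1-j)$; for a spin weight $\sigma$: $s_n=\frac12\lfloor (n-1)^2/4\rfloor$\\
$G_2$ & 4 & $10/3,\ 6$\\
$F_4$ & 9 & $16,\ 30,\ 21,\ 11$\\
$E_6$ & 12 & $16,\ 22,\ 30,\ 42,\ 30,\ 16$\\
$E_7$ & 18 & $34,\ 49,\ 66,\ 96,\ 75,\ 52,\ 27$\\
$E_8$ & 30 & $92,\ 136,\ 182,\ 270,\ 220,\ 168,\ 114,\ 58$\\ \hline
\end{tabular}
\end{center}

\para{3.3 Orthogonal and symplectic modules.} In the classical cases we write $\lambda=\sum\lambda_ie_i$ as usual, with $\sum\lambda_i=0$ for $\su(n)$. We shall use the following facts \cite{Bo}.

For $\su(n)$, the self-dual weights are the sums of weights $\omega_j+\omega_{n-j}$ and, for even $n$, $\omega_{n/2}$. They are symplectic exactly when $n\equiv2\pmod4$ and the coefficient of $\omega_{n/2}$ is odd. For $\spn(n)$, the weight $\lambda$ is orthogonal or symplectic according as $\sum\lambda_i$ is even or odd. For $\so(n)$, the spin weights are orthogonal exactly for $n\equiv0,\pm1\pmod8$, and their positive multiples are not self-dual for $n\equiv2\pmod 4$. Symplectic weights of $\so(n)$ are half-integral and occur only for $n\equiv3,4,5\pmod 8$. Among the exceptional algebras only $E_7$ has symplectic modules. The self-dual weights $\lambda\ne0,\theta$ of $E_6$ have $t(\lambda)\ge32$.

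\para{3.4 Some proper quartics.} Suppose that $V\subset R\otimes R'$ for Euclidean $G$-modules $R$ and $R'$. Regard $x\in V$ as a matrix and put $Q(x)=xx^t$, an endomorphism of $R$. Then $\tr Q(x)^2$ is a quartic. It is proper if $Q$ takes as values non-zero multiples of projections of two different ranks.

Let $\mathcal H_j(\R^n)$ be the space of harmonic polynomials of degree $j$. The pairs
$$x_1x_2,\ \ x_1x_2+x_3x_4;\qquad \operatorname{Re}(x_1+ix_2)^3,\ \ x_1x_2x_3;\qquad e_{1234},\ \ e_{1234}+e_{5678}$$
show that every subgroup of $SO(n)$ has a proper quartic on $\mathcal H_2(\R^n)$ for $n\ge4$, on $\mathcal H_3(\R^n)$ for $n\ge3$, and on $\Lambda^4\R^n$ for $n=9$.

The spin module $\R^{256}$ of $Spin(17)$ carries a Clifford system $P_0,\dots,P_{16}$. The quartic $\sum\langle P_ix,x\rangle^2$ is proper by \cite[4.2]{FKM}.

\sect{4. Connected groups without proper quartics.}

\para{4.1}\thm{Theorem}{A closed connected subgroup $G\subset O(V)$ has no proper quartic if and only if it is transitive on $S$, or is one of the seventeen groups in 2.3, or is $Spin(15)$ on $\R^{128}$.}

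The proof occupies 4.2 to 4.9. In 4.2 to 4.8 we assume that $G$ has no proper quartic, so that $V$ is irreducible. The use of Casimir operators to exploit the absence of a quartic invariant is known for adjoint representations from Okubo \cite{Ok} and Cvitanovi\'c \cite{Cv}.

\para{4.2 Reduction to one simple algebra.} Suppose first that $G$ commutes with an orthogonal complex structure $J$, and let $\lambda\ne0$ be the highest weight of $(V,J)$. Define $m(x)\in\mathfrak g$ by $(m(x),X)=\langle Xx,Jx\rangle$. The quartic $|m(x)|^2$ is constant on $S$, and hence equal to $|\lambda|^2$. Move $x\in S$ by $G$ so that $m(x)$ lies in the closed positive chamber. Then $m(x)=\sum|x_\nu|^2\nu$, where $x_\nu$ is the component of weight $\nu$. This has length $|\lambda|$ only if $x$ lies in the highest weight line. The maximal torus is transitive on the unit circle of that line, so $G$ is transitive on $S$.

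We may therefore assume that $V_\C$ is irreducible. Then $\mathfrak g$ is semisimple. A splitting of $\mathfrak g$ into two non-zero ideals gives $V_\C=W_1\otimes W_2$, with both factors orthogonal or both symplectic. Accordingly $V$ is a space of real or quaternionic $p\times q$ matrices, and $\tr(xx^*)^2$ is proper if $p,q\ge2$. So in every splitting both factors are symplectic and one has dimension 2. With three or more simple ideals there would be a splitting with orthogonal factors. Two cases remain, with $\h$ simple:
\begin{itemize}
\item[(I)] $\mathfrak g=\spn(1)\oplus\h$ and $V_\C=\C^2\otimes W$, with $W$ symplectic;
\item[(II)] $\mathfrak g=\h$ and $V_\C=W$, with $W$ orthogonal.
\end{itemize}
Let $\lambda$ be the highest weight of $W$ and $\ell=(\lambda,\lambda)$.

\para{4.3 The Gram matrix of the Killing fields.} Identify $S^2V$ with the space of symmetric endomorphisms of $V$. Put $Y_{ab}=\frac12(X_aX_b+X_bX_a)$, and let $\mathcal Y\subset S^2V_\C$ be the span of the $Y_{ab}$. It is a quotient of the module $S^2\h_\C$. By assumption there is a constant $\kappa$ with
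$$\sum_{a,b}\langle X_ax,X_bx\rangle^2=\sum_{a,b}\langle Y_{ab}x,x\rangle^2=\kappa|x|^4.\eqno(1)$$

\thm{Lemma}{Suppose that $S^2V_\C$ has an irreducible $\h$-submodule of highest weight $2\lambda$ orthogonal to $\mathcal Y$. Then for every irreducible $\h$-submodule $U\subset S^2V_\C$ of highest weight $\mu\ne0$,
$$t(\lambda)\le\tfrac12\big(c(\mu)+h\big),$$
and equality holds if and only if $U$ is orthogonal to $\mathcal Y$.}

\pf Differentiating (1) twice gives
$$\sum\tr(Y_{ab}T)\,Y_{ab}+2\sum Y_{ab}TY_{ab}=\kappa\big((\tr T)\,Id+2T\big)\eqno(2)$$
for $T=xx^t$, and so for all $T\in S^2V_\C$. Put $\Omega T=\sum X_aTX_a$. Since $c(\theta)=2h$, we have $\sum[X_a,X_b]\,T\,[X_a,X_b]=2h\,\Omega T$, and therefore
$$\sum Y_{ab}TY_{ab}=\Omega^2T+\tfrac14\sum[X_a,X_b]\,T\,[X_a,X_b]=P(\Omega)T,\qquad P(z):=z^2+\tfrac h2z.$$
From $-\sum[X_a,[X_a,T]]=2c(\lambda)T+2\Omega T$ we see that $\Omega$ acts on $U$ by $z_\mu=\frac12c(\mu)-c(\lambda)$. Elements of $U$ have trace zero. The Hermitian product of (2) with a unit vector $T\in U$ is thus
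$$\tfrac12\sum|\tr(Y_{ab}T)|^2+P(z_\mu)=\kappa.$$
Since $z_{2\lambda}=\ell$, the hypothesis gives $\kappa=P(\ell)$. For $\mu\neq 2\lambda$ we have $z_\mu<\ell$ and
$$\tfrac12\sum|\tr(Y_{ab}T)|^2=(\ell-z_\mu)\big(z_\mu+\ell+\tfrac h2\big)=(\ell-z_\mu)\Big(\tfrac12\big(c(\mu)+h\big)-t(\lambda)\Big).$$
This proves the assertion for $\mu\ne2\lambda$. For $\mu=2\lambda$ the inequality is trivially strict, and the statement about equality is to be read for $\mu\ne2\lambda$ only.

\para{4.4 Case (I).} The summand $S^2\C^2\otimes S^2W$ of $S^2V_\C$ is orthogonal to $\mathcal Y$, because $Sp(1)$ fixes the $Y_{ab}$. It contains the highest weights $2\lambda$ and $\theta$, since $\h_\C\subset\spn(W)=S^2W$. If $2\lambda=\theta$, then $G=Sp(1)Sp(n)$ is transitive. Otherwise the lemma gives
$$t(\lambda)=3h/2.$$
We solve this with 3.2 and 3.3.

For $\su(n)$ we need $n^2/4\le3n/2$. This leaves $3\omega_1$ for $n=2$ and $\omega_3$ for $n=6$. For $\spn(n)$, the case $n=2$ is impossible because $t$ is an integer. For $n\ge3$ we have $\sum\lambda_i\ge3$, so $t(\lambda)\ge t(\omega_3)=3n-3$, which leaves $\omega_3$ for $n=3$. For $\so(n)$ we need $n\ge11$ and $s_n\le3(n-2)/2$, so $n\le12$. For $n=11$ we would have $t(\lambda-\sigma)=1$, which is impossible, and $n=12$ gives $\lambda=\sigma$. For $E_7$ we get $\omega_7$. These five representations are all in 2.3.

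\para{4.5 Case (II) with $t(\lambda)\le2h-2$.} By 3.2 and 3.3 the orthogonal modules satisfying this inequality are:
\begin{itemize}
\item the adjoint modules;
\item the vector modules of $\so(n)$ and of $\su(4)=\so(6)$, the spin modules for $n=7,8,9$, and $\R^7$ for $G_2$;
\item $\omega_2$ for $\spn(n)$, and $\R^{26}$ for $F_4$.
\end{itemize}
Those in the second line are transitive. The others are isotropy representations of irreducible symmetric spaces. So they are transitive or appear in 2.3.

\para{4.6 Case (II) with $t(\lambda)>2h-2$.} Now $t(2\lambda)>t(2\theta)$, so $2\lambda$ is not a weight of $\mathcal Y$ and the lemma applies. If all $Y_{ab}$ were scalar, the only weights of $W$ would be $\pm\lambda$, and $W=\C^2$ would be symplectic. Hence $\mathcal Y$ has a constituent with highest weight $\mu\ne0$, and $c(\mu)\le c(2\theta)=4h+4$. We obtain
$$2h-2<t(\lambda)<\tfrac52h+2.\eqno(3)$$

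\para{4.7 The classical algebras.} We first show that \emph{all $|\lambda_i|$ are equal.}

Realize $\h$ by skew-Hermitian $n\times n$ matrices over $\C$, $\mathbb H$ or $\R$. For a Hermitian matrix $A$ over the same field, let $B_A$ be the symmetric bilinear form on $\h$ with $B_A(X,X)=\tr(X^*AX)$. Put $Y_A=\sum B_A(X_a,X_b)Y_{ab}\in\mathcal Y$. The map $A\mapsto Y_A$ is equivariant. The matrices $A$ of trace zero form an irreducible module with highest weight $\theta$, $\omega_2$ or $2\omega_1$ respectively. In all three cases its Casimir value is $2n$.

Let $A_i$ be the projection onto the $i$-th coordinate, or onto the $i$-th coordinate plane for $\so(n)$. The form $B_{A_i}$ is invariant under the maximal torus. On the root plane of $\alpha$ it is a multiple of the metric. The factor is zero unless $\alpha$ involves $e_i$, and otherwise it is positive and depends only on $|\alpha|$. Let $v\in W$ be a unit highest weight vector. For an orthonormal basis $X,X'$ of the root plane we have $|Xv|^2+|X'v|^2=|(\lambda,\alpha)|$. Hence, for $\spn(n)$ and $\so(n)$,
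$$q_i:=-\langle Y_{A_i}v,v\rangle=a\lambda_i^2+b\sum_{j\ne i}\max(|\lambda_i|,|\lambda_j|)+b'|\lambda_i|$$
with $a,b>0$ and $b'\ge0$ independent of $i$. For $\su(n)$,
$$q_i=a\lambda_i^2+b\sum_j|\lambda_i-\lambda_j|.$$
In the latter case the $\lambda_j$ are placed symmetrically about $0$, so the function $y\mapsto ay^2+b\sum|y-\lambda_j|$ is even and strictly convex. In all cases $|\lambda_i|>|\lambda_j|$ implies $q_i>q_j$, and so $Y_{A_i-A_j}\ne0$. The lemma then gives
$$2h-2<t(\lambda)<n+h/2.$$
For $\spn(n)$ this interval is empty. For $\su(n)$, $\so(8)$ and $\so(9)$ it contains no integer, whereas $t$ is integral. For $\so(n)$ with $n\ge10$ it is empty. For $\so(7)$ the only solution is $\lambda=2\sigma$, whose coordinates are equal. This proves the claim.

Thus $\lambda$ is $k\omega_{n/2}$ for $\su(n)$, $k\omega_n$ for $\spn(n)$, or $k\sigma$ for $\so(n)$. The corresponding values of $t$ are $kn^2/4$, $kn(n+1)/2$ and $ks_n$. The orthogonal solutions of (3) are these:

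\begin{center}\small
\begin{tabular}{|l|l|l|}\hline
$\h$ and $k$ & $V$ & \\ \hline
$\su(2)$, 4;\ \ $\su(8)$, 1;\ \ $\spn(4)$, 1;\ \ $\so(16)$, 1 & $\R^5,\ \R^{70},\ \R^{42},\ \R^{128}$ & in 2.3\\
$\so(15)$, 1 & $\R^{128}$ & see 4.9\\ \hline
$\su(2)$, 6 & $\mathcal H_3(\R^3)$ & \\
$\su(4)$, 2 & $\mathcal H_2(\R^6)$ & \\
$\spn(2)$, 2 or 3 & $\mathcal H_k(\R^5)$ & excluded\\
$\so(7)$, 2 or 3;\ \ $\so(8)$, 2 & $\mathcal H_k(\R^8)$ & by 3.4\\
$\so(9)$, 2 & $\Lambda^4\R^9$ & \\
$\so(17)$, 1 & $\R^{256}$ & \\ \hline
\end{tabular}
\end{center}
Here $\R^8$ denotes a spin module.

\para{4.8 The exceptional algebras.} For $E_6$, $E_7$ and $E_8$ there is no self-dual solution of (3). For $G_2$ the solutions are $2\omega_1$, $3\omega_1$ and $\omega_1+\omega_2$. The first two are $\mathcal H_2(\R^7)$ and $\mathcal H_3(\R^7)$, which are excluded by 3.4. For $F_4$ the solutions are $\omega_3$ and $2\omega_4$.

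Let $R$ be $\R^7$ or $\R^{26}$. The three remaining modules lie in $R\otimes\h$, $\Lambda^2R$ and $S^2R$ respectively, and their highest weight vectors $v$ are matrices of rank at most 2. So $Q(v+\bar v)$ from 3.4 is non-zero of rank at most 4, and is not scalar. Therefore $S^2V_\C$ and $S^2R_\C$ have a non-trivial constituent in common. Its Casimir value is at most $c(2\omega_1)=28/3$ for $G_2$, and at most $c(2\omega_4)=26$ for $F_4$. The lemma gives $t(\lambda)\le20/3$ and $t(\lambda)\le35/2$ respectively. But the actual values are $28/3$ for $G_2$, and $21$ and $22$ for $F_4$. This completes the proof that the list in 4.1 is exhaustive.

\para{4.9 The group $Spin(15)$.} For the converse only this group remains. We show that each of its invariants of degree $d\le7$ on $V=\R^{128}$ is invariant under $Spin(16)$.

The irreducible $Spin(16)$-modules with a $Spin(15)$-fixed vector are the $\mathcal H_j(\R^{16})$. If one of them occurs in $S^dV$, then $j\le d/2$, since the weights of $V$ have coordinates $\pm\frac12$. Moreover $j$ is even, since the kernel of the half-spin representation contains an element acting as $-Id$ on $\R^{16}$. It suffices to exclude $j=2$.

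Here $V$ is the isotropy module of the split form of $E_8$. A Cartan subspace $\mathfrak a$ is fixed by the group $M\cong(\mathbb Z/2)^8$ of elements of order at most 2 in the corresponding torus. An element $\gamma\ne1$ of $M$ has centralizer $E_7A_1$ or $D_8$, with 64 or 56 of the 120 positive roots. So its trace on $\so(16)=\Lambda^2\R^{16}$ is $\pm8$.

Let $\tilde\gamma\in SO(16)$ be a lift, determined up to sign, and let $\chi$ be its trace. If $\tilde\gamma^2=-Id$, then $\chi=0$. If $\tilde\gamma^2=Id$, then $\chi$ is an integer with $\chi^2-16=\pm16$, and again $\chi=0$. Hence the fixed space of $M$ in $\operatorname{End}\R^{16}$ has dimension $256/256=1$. Every equivariant map $V\to\mathcal H_2(\R^{16})$ thus vanishes on $\mathfrak a$, which meets all orbits. This finishes the proof of 4.1.

\para{4.10 The gap theorem.}

\thm{Theorem}{Let $G\subset O(V)$ be closed, connected and not transitive on $S$.

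\noindent $(i)$ We have $\diam S/G\ge\pi/4$, except for the isotropy representations of $SO(4)$ on $\R^8$ and of $G_2$ on $\R^{14}$. For these two the orbits form an isoparametric family with $g=6$, and $\diam S/G=\pi/6$.

\noindent $(ii)$ There is a proper invariant of degree at most 6, except for $E_8$ on $\R^{248}$ and for $Spin(16)$ and $Spin(15)$ on $\R^{128}$. For these three the least degree is 8.}

\pf If there is a proper quartic, apply 2.2. Otherwise use 4.1, the table in 2.3 and 4.9. Passing from $Spin(16)$ to a subgroup cannot decrease the diameter.

The value $\pi/4$ is attained by every homogeneous family with $g=4$, and so in arbitrarily high dimensions.

\sect{5. Large cohomogeneity.}

In this section $G$ need not be connected. The letter $C$ stands for absolute constants.

\para{5.1}\thm{Theorem}{Let $G\subset O(V)$ be closed and $K=\dim S/G\ge2$. Then
$$\cos\diam S/G\le C\,(\log K)^{-1/2}.$$
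If $G$ is connected, then $\cos\diam S/G\le C\,K^{-1/4}(\log K)^{1/2}$.}

The proof is given in 5.4.

\para{5.2 Highest weight orbits.} Let $W$ be an irreducible unitary module of a compact connected group, of dimension $D$, with unit highest weight vector $v_\lambda$. Write $W=W_1\otimes W_2\otimes\cdots$ according to the simple factors acting non-trivially, in order of decreasing dimension. Call $W$ \emph{special} if $W_1$ is the defining module of a classical group or its dual. In that case put $n=\dim W_1$ and $p=D/n$. Otherwise put $n=0$ and $p=\infty$.

\thm{Lemma}{There is a unit vector $w\in W$ such that
$$\alpha^2:=\max_g|\langle gv_\lambda,w\rangle|^2\le C\Big(\frac1p+\frac{\log 2D}{\sqrt D}\Big).$$}

\pf We compare the maximum with a high moment, as in Barvinok \cite{Ba}. Let $D_k$ be the dimension of the module with highest weight $k\lambda$, which is generated by $v_\lambda^{\otimes k}$. By Schur orthogonality,
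$$\max_g|\langle gv_\lambda,w\rangle|^{2k}\le D_k\int|\langle gv_\lambda,w\rangle|^{2k}dg.$$
The mean of the integral over all unit vectors $w$ is $\binom{D+k-1}{k}^{-1}\le(k/D)^k$. So some $w$ has $\alpha^2\le D_k^{1/k}\,k/D$.

Let $d_i$ be the number of positive roots of the $i$-th factor not orthogonal to $\lambda$. Then $d_i\le\dim W_i$. We have $\dim W_2\le D^{1/2}$ and $\dim W_i\le D^{1/3}$ for $i\ge3$, and there are at most $\log_2D$ factors. Hence $\sum_{i\ge2}d_i\le C\sqrt D$.

If $W$ is not special, then also $d_1\le C\sqrt D$. To see this we may assume that the first factor is classical, with $r\ge8$ coordinates $\lambda_i$. For $\su(r)$ add a constant to them, so that their most frequent value is $0$. If $j$ coordinates are non-zero, then $d_1\le2jr$. There are three cases.
\begin{itemize}
\item For $j=1$ the non-zero coordinate has modulus at least 2, and $\dim W_1\ge\binom r2$.
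\item For $2\le j\le r/2$ the Weyl orbit of $\lambda$ has at least $\binom rj\ge(jr)^2/C$ elements.
\item For $j>r/2$ the Weyl orbit is exponentially large in $r$. For $\so$ and $\spn$ use sign changes. For $\su(r)$ use permutations, since no value occurs $r/2$ times.
\end{itemize}

By Weyl's dimension formula the $i$-th factor contributes at most $k^{d_i}\dim W_i$ to $D_k$. If $W$ is special, the first factor contributes at most $\dim S^kW_1\le4^k$ for $k\ge n$. In both cases $D_k\le4^kD\,k^{C\sqrt D}$. For $k=n+\lceil\sqrt D\log2D\rceil$ this gives $D_k^{1/k}\le C$, and the lemma follows.

\para{5.3 Finite groups.} Green's theorem \cite{Gr}, which rests on the classification of finite simple groups, says the following. \emph{For a finite group $\Gamma\subset U(q)$, $q\ge2$, and a unit vector $v\in\C^q$, there is a unit vector $w$ with $|\langle\gamma v,w\rangle|\le C/\sqrt{\log q}$ for all $\gamma\in\Gamma$.}

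We need one vector $w$ that serves two unit vectors $v_1,v_2$. Apply the theorem to $(v_1,v_2)/\sqrt2\in\C^q\oplus\C^q$, and to the group generated by the diagonal action of $\Gamma$, the exchange of the summands and their sign changes. We get a unit vector $(w_1,w_2)$ with $|\langle\gamma v_i,w_j\rangle|\le C/\sqrt{\log2q}$ for all $\gamma,i,j$. Now normalize the longer of $w_1$ and $w_2$.

\para{5.4 Proof of 5.1.} We may assume that $V$ is irreducible and that $\varepsilon:=\cos\diam S/G$ is positive. Suppose that $v,w\in V_\C$ are unit vectors with
$$|\langle gv,w\rangle|\le\eta,\qquad|\langle g\bar v,w\rangle|\le\eta\qquad\text{for all }g\in G.\eqno(4)$$
Then $\varepsilon\le2\eta$, as one sees by taking the longer of the real and imaginary parts of $v$ and of $w$.

Let $G^\circ$ be the identity component, and let $N\subset G$ be the stabilizer of a maximal torus $T$ and a positive chamber. Then $G=G^\circ N$ and $N/T$ is finite. The $G^\circ$-isotypic components of $V_\C$ have the form $W_\lambda\otimes U_\lambda$, where $U_\lambda$ is the space of highest weight vectors of weight $\lambda$. The group $N$ permutes the spaces $U_\lambda$.

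Fix $\lambda$ and a unit vector $v\in U_\lambda$. Put $q=\dim U_\lambda$, let $m$ be the size of the orbit $N\lambda$, and let $D,p,\alpha$ belong to $W_\lambda$ as in 5.2. The vector $\bar v$ is $G^\circ$-conjugate to a highest weight vector $v'$.

Each of the vectors $gv$ and $g\bar v$ lies in a single isotypic component. If $w$ is spread evenly over the $m$ components belonging to $N\lambda$, then (4) holds with $\eta=m^{-1/2}$.

Next, the elements of $Nv\cup Nv'$ lying in $U_\lambda$ form at most two orbits of the stabilizer of $\lambda$ in $N$. Since $T$ acts on $U_\lambda$ by scalars, this stabilizer acts, up to scalars, through a finite subgroup of $SU(U_\lambda)$. Take $w=w'\otimes w''$, with $w'\in W_\lambda$ from 5.2 and $w''\in U_\lambda$ from 5.3. Then (4) holds with $\eta=\alpha\min(1,C/\sqrt{\log2q})$. Altogether,
$$m\le\frac4{\varepsilon^2},\qquad\log2q\le\frac C{\varepsilon^2},\qquad\varepsilon^2\le C\Big(\frac1p+\frac{\log2D}{\sqrt D}\Big).\eqno(5)$$
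For the last inequality any unit vector $w''$ will do.

By irreducibility, $V_\C$ is spanned by the $m$ components and their complex conjugates. Hence
$$K\le2mqD,\qquad\text{and we claim that}\qquad K\le C(mqp)^2.\eqno(6)$$
For the claim let $W_\lambda$ be special. If $n\le\max(p,20)$, it follows from the first inequality. Otherwise consider the simple factors of $G^\circ$ that are $N$-conjugate to the first. They have no non-trivial module of dimension less than $n$, so exactly one of them acts non-trivially on each isotypic component. Under their product, $V$ is a sum of at most $2mqp$ defining modules $\mathbb F^{n'}$ of single factors, where $\mathbb F=\R,\C$ or $\mathbb H$. The quotient of $s$ copies of $\mathbb F^{n'}$ by the classical group has dimension at most $4s^2$. This is clear for $s\ge n'$, and for $s<n'$ the Gram matrix determines the orbit. The claim follows.

By (5), either $p\le C\varepsilon^{-2}$ or $D\le C\varepsilon^{-5}$. In both cases (5) and (6) give $\log K\le C\varepsilon^{-2}$. If $G$ is connected, then $mq\le2$. So $p\ge\sqrt K/C$ and $D\ge K/4$, and the last inequality in (5) gives $\varepsilon^2\le CK^{-1/2}\log K$.

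\para{5.5 Remark.} The exponent $1/4$ cannot be improved. Let $p\ge3$ be odd, and let $SO(3)\times SO(p)$ act on the real $p\times p$ matrices, with $SO(3)$ acting irreducibly from the left. Then $K\ge p(p+1)/2-4$. For unit matrices $x,y$, the maximum of $\langle gx,y\rangle$ over $O(p)$, with $\gamma\in SO(3)$ fixed, is the trace norm of $y^t\gamma x$. This is at least the Euclidean norm, whose square has mean $1/p$ over $\gamma$. The group $SO(3)\times O(p)$ therefore has $\cos\diam\ge p^{-1/2}$. For $SO(3)\times SO(p+1)$ on $p\times(p+1)$ matrices the orbit space is the same, and this group is connected.

\sect{6. Inhomogeneous foliations.}

\para{6.1 A Clifford example in the gap.} Let $P_0,\dots,P_8$ be a Clifford system on $\R^{16}$. The map $x\mapsto(\langle P_ix,x\rangle)_i$ is the octonionic Hopf fibration. It is a Riemannian submersion from $S^{15}$ onto $S^8$ with the metric of radius $1/2$. As in Radeschi \cite{Ra}, the preimages of the orbits of a connected subgroup of $SO(9)$ form a singular Riemannian foliation of $S^{15}$.

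Take $SO(3)\times SO(3)$ acting on the real $3\times3$ matrices. Its orbit space is the spherical triangle spanned by the directions $(1,0,0)$, $(1,1,1)$ and $(1,1,-1)$. So the leaf space in $S^{15}$ has diameter $\frac12\arccos\frac13$, about $35.3^\circ$. This lies strictly between $\pi/6$ and $\pi/4$, and by 4.10 it is not the diameter of the orbit space of any connected group.

\para{6.2 Summary.} For connected groups the diameter of $S/G$ lies in $\{0,\pi/6\}\cup[\pi/4,\pi]$, and $\pi/6$ characterizes the isoparametric families with $g=6$. For all compact groups its lower limit, as the cohomogeneity tends to infinity, is $\pi/2$. By 6.1 the first statement fails for singular Riemannian foliations with closed connected leaves. Whether the bound $\pi/6$ holds for all of them remains open.

\end{document}
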